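\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\ol}{\overline}
\newcommand{\tx}{\tilde{x}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}

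\begin{document}
\title{A short algebraic proof of the GCD and ABC inequalities for abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao recently established a GCD inequality, Vojta's truncated abc inequality and a conjecture of Buium for rational points on an arbitrary abelian variety over the function field of a complex curve. The proof is analytic and relies on Betti forms, Nevanlinna theory and covering arguments. We give a short algebraic proof of all three results in the same generality.

Following Buium, we lift the rational points to integral curves of one vector field on a group scheme of finite type. Noetherianity then bounds the intersection multiplicities. The number of relevant intersections is bounded by an auxiliary polynomial and an elementary lemma on linear differential equations.
\end{abstract}

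\tableofcontents

\section{Introduction}\label{1}
This article gives a new proof of the main results of Gao \cite{Gao}. We state them first and leave the background and the definitions to \S\ref{1.1} and \S\ref{1.2}. Throughout, $B$ is a smooth projective complex curve, $K=\CC(B)$, and $A$ is an abelian variety over $K$ with an ample line bundle $L$. Nothing is assumed about the $K/\CC$-trace or the reduction of $A$.

The first result says that a rational point, viewed as a section over $B$, seldom meets a subscheme of codimension at least two.

\begin{theorem}[GCD inequality, {\cite[Theorem 1.1]{Gao}}]\label{gcd}
Suppose that $Y\subseteq A$ is a closed subscheme of codimension at least $2$. Given $\varepsilon>0$, there are a proper Zariski closed subset $Z\subset A$ and a constant $c>0$ with
$$
h_{Y}(x)\leq\varepsilon h_{L}(x)+c\qquad\text{for all }x\in A(K)\setminus Z.
$$
\end{theorem}

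On a finitely generated group the exceptional set takes a special form.

\begin{corollary}\label{cosets}
Keep $Y$ and $\varepsilon$ as above. For each finitely generated subgroup $\Gamma\subseteq A(\ol{K})$, the function $h_{Y}-\varepsilon h_{L}$ is bounded above on $\Gamma$ away from finitely many translates of proper abelian subvarieties of $A_{\ol{K}}$.
\end{corollary}

The second result says that almost all of the intersection with a reduced divisor is transversal.

\begin{theorem}[ABC inequality, {\cite[Theorem 1.3]{Gao}}]\label{abc}
Suppose that $D$ is a reduced effective divisor on $A$ and that $S\subset B(\CC)$ is finite. Given $\varepsilon>0$, there are a proper Zariski closed subset $Z\subset A$ and a constant $c>0$ with
$$
N^{(1)}_{D,S}(x)\geq(1-\varepsilon)h_{D}(x)-c\qquad\text{for all }x\in A(K)\setminus Z.
$$
\end{theorem}

The third result was conjectured by Buium \cite{Bui94}. In \cite{Gao} it comes last, and its proof uses the geometric Bombieri--Lang theorem for subvarieties of abelian varieties. Here it is proved first, in the stronger form of a bound for each local height.

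\begin{proposition}[Buium's conjecture]\label{buium}
For every closed subscheme $Y\subseteq A$ there is an integer $M\geq1$ with
$$
\lambda_{Y,b}(x)\leq M\qquad\text{for all }b\in B(\CC)\text{ and }x\in A(K)\setminus Y.
$$
Consequently, if $D$ is an effective divisor and $S\subset B(\CC)$ is finite, then $N^{(1)}_{D,S}\geq c_{1}h_{D}-c_{2}$ on $A(K)\setminus D$ for some constants $c_{1},c_{2}>0$.
\end{proposition}

Besides standard algebraic geometry and heights, the proofs use N\'eron models, the Lang--N\'eron theorem and the structure theory of commutative algebraic groups. The Mordell--Lang theorem enters only in Corollary \ref{cosets}, as it does in \cite{Gao}.

\subsection{Earlier work on GCD and ABC problems}\label{1.1}
GCD inequalities began with the bound of Bugeaud--Corvaja--Zannier \cite{BCZ} for $\gcd(a^{n}-1,b^{n}-1)$, which Levin \cite{Lev19} extended to tori of any dimension. Silverman \cite{Sil05} related them to Vojta's conjecture on blowups. Theorem \ref{abc} belongs to the truncated form of that conjecture \cite{Voj}. For tori over function fields, see Corvaja--Zannier \cite{CZ} and Guo--Nguyen--Sun--Wang \cite{GNSW}.

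For entire curves in abelian varieties, the analogues of both theorems are due to Yamanoi \cite{Yam04}; his later paper \cite{Yam15} also applies to constant targets over function fields. Buium--Voloch \cite{BV} estimated local heights at a fixed place. Buium's conjecture was proved by Buium \cite{Bui94} when the trace is zero and by Noguchi--Winkelmann \cite{NW} in the constant case.

Gao treats the general case by approximating sections of large height by linear entire curves. Yamanoi's theorems are made uniform in families, and the resulting local estimates are glued by means of Betti forms and Besicovitch coverings. The paper \cite{Gao} also contains three refinements of its main theorems, which we do not address: equidistribution of the intersection points, closed sets $S$ of measure zero, and independence of $Z$ from finite extensions of $K$.

Since then, Dolce--Zucconi \cite{DZ} have found sharper GCD bounds when $A$ is constant and $Y$ is a constant point, and Levin \cite{Lev26} has treated abelian surfaces over number fields. Proofs of Vojta's conjecture for arbitrary varieties were announced in December 2026; see the account in \cite[\S1]{Lev26}, and \cite{Pen} for function fields. The function field conjecture, applied on a log resolution, implies Theorems \ref{gcd} and \ref{abc}. We have not consulted those announcements and use nothing from them.

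\subsection{Height functions and the N\'eron model}\label{1.2}
Let $\CA\to B$ be the N\'eron model of $A$ \cite[\S1.4, \S6.4]{BLR}. It is a smooth quasi-projective group scheme with generic fibre $A$, and for every smooth $B$-scheme $X$, each $K$-morphism $X_{K}\to A$ extends uniquely to $X\to\CA$. In particular, $\CA$ is a smooth irreducible complex variety, and every $x\in A(K)$ is a section $B\to\CA$.

Let $Y\subseteq A$ be a closed subscheme and $\CY$ its scheme-theoretic closure in $\CA$. For $b\in B(\CC)$, the local height $\lambda_{Y,b}(x)=\ord_{b}x^{*}\CY$ is the least order at $b$ of $x^{*}f$, where $f$ runs through the ideal of $\CY$ at $x(b)$. It is finite exactly when $x\notin Y$. Put
$$
h_{Y}(x)=\sum_{b\in B(\CC)}\lambda_{Y,b}(x),\qquad
N^{(1)}_{D,S}(x)=\sum_{b\in B(\CC)\setminus S}\min\{1,\lambda_{D,b}(x)\}.
$$
These functions are usually defined on a projective model, which may be taken to contain $\CA$ as an open subset. Changing the model or the extension of $Y$ alters $\lambda_{Y,b}$ by a bounded function, and only for finitely many $b$. In the same sense, local heights commute with pullback by morphisms \cite{Sil87}. For a divisor $D$, the function $h_{D}$ is a Weil height for $\CO_{A}(D)$. So the results above do not depend on our choices.

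Let $h$ be $h_{L}$ plus a constant chosen so that $h\geq1$. For $a\in K$, let $\deg a$ be the number of poles of $a$, counted with multiplicity. A regular function $f$ on an open set $U\subseteq A$ is locally a ratio of two sections of a power of $L$, so
\begin{equation}\label{height}
\deg f(x)=O(h(x))\qquad\text{for }x\in U(K).
\end{equation}
All topological terms refer to the Zariski topology.

\subsection{Ideas of the proof}\label{1.3}
Once Proposition \ref{buium} is known, multiplicities no longer matter, and both theorems reduce to the following count.

\begin{proposition}\label{count}
Let $Y\subseteq A$ be a closed subscheme of codimension at least $2$ and let $D$ be a reduced effective divisor on $A$; either may be empty. Put
$$
\nu(x)=\#\{b\in B(\CC)\mid\lambda_{Y,b}(x)\geq1\text{ or }\lambda_{D,b}(x)\geq2\}.
$$
For every $\varepsilon>0$, we have $\nu(x)\leq\varepsilon h(x)+O(1)$ for all $x\in A(K)$ outside a proper closed subset of $A$.
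\end{proposition}

The argument has three steps.\medskip

\noindent\textbf{Step 1: One vector field.} The Zariski closures of $A(K)$ in the jet groups of $A$ stabilize. Hence the rational points lift to integral curves of a single vector field $\xi$ on a group scheme $\CG$ of finite type. This construction is Buium's \cite{Bui92}, as is the idea of bounding multiplicities with it \cite{Bui94}. The trace causes no difficulty, because an abelian variety has no nonconstant map to $\Ga$. We apply the same stabilization to jets at the finitely many places left out of $\CG$, and this completes the proof of Proposition \ref{buium}.\medskip

\noindent\textbf{Step 2: An auxiliary polynomial.} Let $T$ have codimension at least $2$ in a subvariety $X\subseteq\CG$. A dimension count gives a polynomial of degree at most $N$ which vanishes along $T$ to order much larger than $N$ in the direction of $\xi$. So an integral curve in $X$ seldom meets $T$, unless it lies in the zero set of this polynomial. Auxiliary sections of this kind, and the treatment of tangency as a condition of codimension two, go back to Yamanoi \cite{Yam04}. Our count is the one familiar from the Schneider--Lang method.\medskip

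\noindent\textbf{Step 3: The critical locus.} The zero set in Step 2 may still dominate $\CA$, so we use induction on $X$. The obstacle is that pullback by $X\to\CA$ need not preserve codimension or reducedness. We show that this map is smooth at all but a bounded number of points of each integral curve not contained in its critical locus. The reason is that the conormal module of $X$ along the curve is a differential submodule of a fixed differential module, a point of view taken from Pillay--Ziegler \cite{PZ}. With this bound, no structure theorem for $X$ is needed.\medskip

Step 1 occupies \S\ref{2}, and Steps 2 and 3 occupy \S\ref{3}. In \S\ref{4} we prove Proposition \ref{count} and deduce the main theorems.

\section{Jets of rational points}\label{2}
In this section we construct $\CG$ and $\xi$ and prove Proposition \ref{buium}. Two classical facts are needed.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
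\item\label{LN} (Lang--N\'eron \cite{LN}.) There are a complex abelian variety $A_{0}$, a homomorphism $\tau\colon(A_{0})_{K}\to A$ and points $x_{1},\dots,x_{r}\in A(K)$ such that $A(K)$ is generated by $\tau(A_{0}(\CC))$ and $x_{1},\dots,x_{r}$.

\item\label{ext} (\cite[Chapter VII]{Ser}.) In the category of commutative algebraic groups over an algebraically closed field of characteristic $0$, every unipotent group is a vector group, and the vector space $\Ext(H,\Ga)$ is finite-dimensional for every $H$.
\end{enumerate}
For the last assertion, recall that $\Ext(H,\Ga)$ equals $H^{1}(H,\CO_{H})$ when $H$ is an abelian variety, and vanishes when $H$ is $\Ga$, $\mathbb{G}_{m}$ or finite. By Chevalley's theorem, every $H$ is a successive extension of such groups.

\subsection{Zariski closures in jet groups}\label{2.1}
Let $k$ be a field containing $\CC$ and let $\gamma\colon\Spec k[[t]]\to B$ be a morphism of $\CC$-schemes. The group $J_{n}$ of $n$-jets of $\CA$ along $\gamma$ is the Weil restriction \cite[\S7.6]{BLR} given on $k$-algebras $\Lambda$ by
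$$
J_{n}(\Lambda)=\Hom_{B}\bigl(\Spec\Lambda[t]/(t^{n+1}),\CA\bigr).
$$
It is a commutative algebraic group over $k$, and the kernel of the truncation $J_{n+1}\to J_{n}$ is the vector group $\Lie J_{0}$. The jets which factor through a given closed subscheme of $\CA$ form a closed subscheme of $J_{n}$.

Composing sections with $\gamma$ gives a homomorphism $j_{n}\colon A(K)\to J_{n}(k)$. Let $G_{n}\subseteq J_{n}$ be the closure of its image. This is an algebraic subgroup, possibly disconnected.

\begin{lemma}\label{stable}
The truncation $G_{n+1}\to G_{n}$ is an isomorphism for all large $n$.
\end{lemma}
\begin{proof}
We may check this over $\ol{k}$, where the rational points $j_{n}(x)$ remain dense in $G_{n}$. Each truncation has closed and dense image, so it is surjective. Its kernel is unipotent, hence a vector group. It therefore suffices to bound $\dim G_{n}$.

The homomorphism $\tau$ of \ref{LN} extends to $A_{0}\times_{\CC}B\to\CA$. Applying it to the jets which are constant in the factor $A_{0}$ gives a morphism $\tau_{n}\colon(A_{0})_{k}\to J_{n}$ with $\tau_{n}(a)=j_{n}(\tau(a))$ for $a\in A_{0}(\CC)$. These points $a$ are dense in $(A_{0})_{k}$, so $\tau_{n}$ factors through $G_{n}$. A homomorphism $G_{n}\to\Ga$ vanishes on the image of $\tau_{n}$, since $A_{0}$ is complete and connected. It is thus determined by its values at $j_{n}(x_{1}),\dots,j_{n}(x_{r})$, and $\dim\Hom(G_{n},\Ga)\leq r$.

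The kernel $U_{n}$ of $G_{n}\to G_{0}$ is a vector group. The exact sequence of $\ol{k}$-vector spaces
$$
\Hom(G_{n},\Ga)\longrightarrow\Hom(U_{n},\Ga)\longrightarrow\Ext(G_{0},\Ga)
$$
gives $\dim U_{n}\leq r+\dim\Ext(G_{0},\Ga)$. This bound is independent of $n$ and finite by \ref{ext}.
\end{proof}

Write $G_{\gamma}$ for the common value of $G_{n}$ for large $n$. It has compatible maps to all the $J_{n}$, and every $j_{n}$ factors through one homomorphism $A(K)\to G_{\gamma}(k)$ with dense image.

\subsection{A vector field tangent to all rational points}\label{2.2}
Fix a nonzero $\CC$-derivation $\partial$ of $K$. Its field of constants is $\CC$.

\begin{proposition}\label{field}
There is a nonempty affine open set $B_{0}=\Spec R\subset B$, on which $\partial$ has neither zeros nor poles, together with
\begin{itemize}[leftmargin=*]
\item a smooth separated commutative group scheme $\CG\to B_{0}$ of finite type and a homomorphism $\pi\colon\CG\to\CA_{B_{0}}$,
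\item a homomorphism $A(K)\to\CG(B_{0})$, written $x\mapsto\tx$, with $\pi\circ\tx=x$,
\item a derivation $\xi$ of $\CO_{\CG}$ extending $\partial$,
\end{itemize}
having the following properties. If $\varphi$ is a regular function on an open set $V\subseteq\CG$, then for all $x\in A(K)$ such that $\tx$ meets $V$,
\begin{align}
\tx^{*}(\xi\varphi)&=\partial(\tx^{*}\varphi),\label{chain}\\
\deg\tx^{*}\varphi&=O(h(x)),\label{growth}
\end{align}
where the implied constant depends on $\varphi$ but not on $x$.
\end{proposition}
\begin{proof}
Take $k=K$, and let $\gamma$ be given by the Taylor homomorphism
$$
K\longrightarrow K[[t]],\qquad a\longmapsto\sum_{j\geq0}\frac{\partial^{j}a}{j!}\,t^{j}.
$$
Put $G=G_{\gamma}$, let $\pi\colon G\to J_{0}=A$ be the projection, and let $\tx\in G(K)$ be the image of $x$. We first work on $G$.

Let $U\subseteq A$ be an affine open set and let $f_{1},\dots,f_{s}$ generate the $K$-algebra $\CO(U)$. The inverse image of $U$ in $J_{n}$ is affine, with the coefficients of $t^{j}$ in the $f_{i}$, for $j\leq n$, as coordinates. Their values at $j_{n}(x)$ are $\partial^{j}(f_{i}(x))/j!$. Since the points $\tx$ are dense in the reduced scheme $G$, evaluation at them identifies $\CO(\pi^{-1}U)$ with a ring of functions $U(K)\to K$. For \emph{every} large $n$, this ring is the $K$-algebra generated by the functions
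\begin{equation}\label{generators}
x\longmapsto\partial^{j}(f_{i}(x)),\qquad 1\leq i\leq s,\quad 0\leq j\leq n.
\end{equation}
Comparing $n$ with $n+1$ shows that it is stable under the derivation $\xi\colon\varphi\mapsto\partial\circ\varphi$. This derivation extends to localizations and satisfies \eqref{chain} there. Since \eqref{chain} determines $\xi\varphi$, the derivations obtained for different $U$ glue.

By \eqref{height} and the inequality $\deg\partial a\leq2\deg a+O(1)$, the values of each function \eqref{generators} have degree $O(h(x))$. This property is preserved by sums, products and quotients. Any open subset of $G$ is a finite union of principal open subsets of sets $\pi^{-1}U$, so \eqref{growth} follows.

Finally, choose $B_{0}$ so small that $\partial$ has no zero or pole on it, that $G$ extends to a group scheme $\CG$ as in the statement, and that $\pi$, $\xi$, the points $\tx_{1},\dots,\tx_{r}$ and the morphism $\tau_{n}\colon(A_{0})_{K}\to G$ (for one large $n$) all extend over $B_{0}$. By \ref{LN}, every $\tx$ is then a section over $B_{0}$. Properties \eqref{chain} and \eqref{growth} concern only the generic fibre, so they still hold.
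\end{proof}

From now on we regard $\CG$ as a smooth equidimensional scheme of finite type over $\CC$, and $\tx$ as a curve in it. We write $\tx\subseteq X$ for $\tx(B_{0})\subseteq X$.

For a coherent ideal $\CI\subseteq\CO_{\CG}$, put $\CI'=\CI+\xi\CI$. If $\CI$ is locally generated by functions $\varphi_{i}$, then $\CI'$ is the ideal generated by the $\varphi_{i}$ and the $\xi\varphi_{i}$. At a point of $B_{0}$, the derivation $\partial$ lowers every positive order of vanishing by exactly one. So \eqref{chain} gives
\begin{equation}\label{drop}
\ord_{b}\tx^{*}\CI'=\max\{\ord_{b}\tx^{*}\CI-1,\,0\}\qquad\text{for }b\in B_{0}(\CC).
\end{equation}
Call a closed subset $X\subseteq\CG$ \emph{invariant} if its radical ideal $\CI_{X}$ satisfies $\xi\CI_{X}\subseteq\CI_{X}$. From \eqref{chain} and \eqref{drop}, respectively, we obtain:
\begin{enumerate}[label=(I\arabic*),leftmargin=*]
\item\label{I1} The closure of any union of curves $\tx$ is invariant.
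\item\label{I2} If $X$ is invariant, then each curve $\tx$ is either contained in $X$ or disjoint from $X$.
\end{enumerate}

\subsection{Upper bound for the local heights}\label{2.3}
\begin{proof}[Proof of Proposition \ref{buium}]
Let $\CI_{0}$ be the ideal of the subscheme $\pi^{-1}\CY$ of $\CG$, and put $\CI_{j+1}=\CI_{j}'$. This chain is increasing and $\CG$ is Noetherian, so $\CI_{M}=\CI_{M+1}$ for some $M$. For $x\in A(K)\setminus Y$ and $b\in B_{0}(\CC)$, formula \eqref{drop} gives
$$
\ord_{b}\tx^{*}\CI_{j}=\max\{\lambda_{Y,b}(x)-j,\,0\}.
$$
The values for $j=M$ and $j=M+1$ agree, so $\lambda_{Y,b}(x)\leq M$.

Now let $b$ be one of the finitely many points outside $B_{0}$. Apply \S\ref{2.1} with $k=\CC$ and with $\gamma$ given by the completed local ring $\widehat{\CO}_{B,b}=\CC[[t]]$. Let $C_{n}\subseteq G_{\gamma}$ be the closed set of points whose image in $J_{n}$ is a jet of $\CY$. The image of $x$ lies in $C_{n}$ if and only if $\lambda_{Y,b}(x)>n$. Since $G_{\gamma}$ is Noetherian, the chain $C_{0}\supseteq C_{1}\supseteq\cdots$ is constant from some index $M_{b}$ on. Hence $\lambda_{Y,b}(x)>M_{b}$ forces $\lambda_{Y,b}(x)=\infty$, that is, $x\in Y$. Enlarging $M$ proves the first assertion.

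For $Y=D$ we conclude that $h_{D}\leq M(N^{(1)}_{D,S}+\#S)$, which gives the second assertion.
\end{proof}

\section{Estimates for integral curves}\label{3}
For a closed subset $T\subseteq\CG$ and $x\in A(K)$, put
$$
\nu_{T}(x)=\#\{b\in B_{0}(\CC)\mid\tx(b)\in T\}.
$$
In this section we bound $\nu_{T}(x)$, for the curves $\tx$ lying in a subvariety $X$, in two situations. Closed subsets of $\CG$ are given their reduced structure.

\subsection{Subsets of codimension at least two}\label{3.1}
\begin{proposition}\label{auxiliary}
Let $X\subseteq\CG$ be an irreducible closed subset, and let $T\subset X$ be closed of codimension at least $2$. For every $\varepsilon>0$ there is a proper closed subset $X_{1}\subset X$ such that $\nu_{T}(x)\leq\varepsilon h(x)$ whenever $\tx\subseteq X$ and $\tx\nsubseteq X_{1}$.
\end{proposition}
\begin{proof}
Cover $T$ by finitely many affine open subsets of $\CG$ which meet $T$. As $\varepsilon$ is arbitrary, it suffices to count the points $b$ with $\tx(b)\in T\cap V$ for one of these sets $V$. Put $d=\dim X\geq2$. Choose generators $\varphi_{1},\dots,\varphi_{s}$ of the $\CC$-algebra $\CO(V)$ such that $\varphi_{1},\dots,\varphi_{d}$ are algebraically independent on $X\cap V$. By \eqref{growth}, there is a constant $C>0$ with $\sum_{i}\deg\tx^{*}\varphi_{i}\leq Ch(x)$ whenever $\tx$ meets $V$. Fix an integer $q\geq C/\varepsilon$.

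Let $P_{N}\subseteq\CO(V)$ be the space of polynomials of degree at most $N$ in the $\varphi_{i}$. Choose $a\geq0$ such that every $\xi\varphi_{i}$ lies in $P_{a+1}$. Then $\xi P_{N}\subseteq P_{N+a}$ for all $N$. Since $\dim T\leq d-2$, the image of $P_{N}$ in $\CO(T\cap V)$ has dimension $O(N^{d-2})$.

We look for a nonzero complex polynomial $Q$ in $d$ variables, of degree at most $N$, such that $\varphi=Q(\varphi_{1},\dots,\varphi_{d})$ satisfies
\begin{equation}\label{vanish}
(\xi^{j}\varphi)|_{T\cap V}=0\qquad\text{for }0\leq j<qN.
\end{equation}
The polynomial $Q$ has more than $N^{d}/d!$ coefficients, and \eqref{vanish} imposes
$$
qN\cdot O\bigl((N+aqN)^{d-2}\bigr)=O(N^{d-1})
$$
homogeneous linear conditions on them. So $Q$ exists when $N$ is large; fix such $N$ and $Q$. By algebraic independence, $\varphi$ is not identically zero on $X\cap V$. Let $X_{1}$ be the complement in $X$ of the open subset of $X\cap V$ on which $\varphi\neq0$.

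Suppose that $\tx\subseteq X$ and $\tx\nsubseteq X_{1}$. Then $\tx^{*}\varphi$ is a nonzero element of $K$. By \eqref{chain} and \eqref{vanish}, it vanishes to order at least $qN$ at each $b$ with $\tx(b)\in T\cap V$. It has as many zeros as poles, so
$$
qN\cdot\#\{b\mid\tx(b)\in T\cap V\}\leq\deg\tx^{*}\varphi\leq N\sum_{i}\deg\tx^{*}\varphi_{i}\leq NCh(x).
$$
Dividing by $qN$ finishes the proof.
\end{proof}

\subsection{The critical locus of the projection}\label{3.2}
A \emph{connection} on a module over $K$ or $R$ is an additive endomorphism $\nabla$ with $\nabla(av)=(\partial a)v+a\nabla v$. We need a well-known fact on linear differential equations.

\begin{lemma}\label{lines}
Let $E$ be a finite-dimensional $K$-vector space with a connection $\nabla$. Some finite-dimensional $\CC$-subspace of $E$ contains a generator of every $\nabla$-stable $K$-line in $E$.
\end{lemma}
\begin{proof}
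Take a maximal linearly independent family $v_{1},\dots,v_{s}$ of vectors spanning stable lines, and write $\nabla v_{i}=a_{i}v_{i}$. Any stable line has a generator $v=\sum c_{i}v_{i}$ with $c_{j}=1$ for some $j$. The coefficient of $v_{j}$ in $\nabla v$ is $a_{j}$, so $\nabla v=a_{j}v$. This means that $\partial c_{i}=(a_{j}-a_{i})c_{i}$ for every $i$. For each of the finitely many pairs $(i,j)$, the solutions of this equation in $K$ form a $\CC$-vector space of dimension at most one.
\end{proof}

\begin{proposition}\label{critical}
Let $X\subseteq\CG$ be irreducible and equal to the closure of a union of curves $\tx$. Let $\Sigma\subseteq X$ be the closed set where $\pi|_{X}\colon X\to\CA$ is not smooth. Then $\nu_{\Sigma}(x)$ is bounded on the set of $x$ with $\tx\subseteq X$ and $\tx\nsubseteq\Sigma$.
\end{proposition}
\begin{proof}
Let $g=\dim A$ and let $p$ be the codimension of $X$ in $\CG$. Let $\CJ$ be the ideal of the zero section of $\CG$, and put $E=\CJ/\CJ^{2}$. This is a projective $R$-module of finite rank. We identify it with the module of translation-invariant relative $1$-forms, so that $\tx^{*}\Omega^{1}_{\CG/B_{0}}=E$ for every $x$. Let $\omega\in\bigwedge^{g}E$ be the pullback under $\pi$ of a nonzero translation-invariant relative $g$-form on $\CA_{B_{0}}$.

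The zero section is invariant by \ref{I1}. Hence $\xi$ induces a connection $\nabla$ on $E$, and so on $\bigwedge^{p}E$. Let $W$ be the finite-dimensional $\CC$-subspace of $K\otimes_{R}\bigwedge^{p}E$ given by Lemma \ref{lines}. After multiplying by a common denominator, we may assume that $W\subseteq\bigwedge^{p}E$. Embed $\bigwedge^{p+g}E$ in a free $R$-module of finite rank. The coordinates of the elements of $W\wedge\omega$ lie in a finite-dimensional $\CC$-subspace of $K$, so they have bounded degree. Thus there is a constant $C$ such that every nonzero element of $W\wedge\omega$ has at most $C$ zeros on $B_{0}$. We show that $\nu_{\Sigma}(x)\leq C$.

Fix $x$ as in the statement. Let $F\subseteq E$ be the submodule generated locally by the relative differentials $df$ along $\tx$, for $f\in\CI_{X}$. Equivalently, $F$ is the image in $\CJ/\CJ^{2}$ of the ideal of the translate $X-\tx$. This translate is the closure of a union of curves $\tilde{y}-\tx=\widetilde{y-x}$, so it is invariant by \ref{I1}. Therefore $\nabla F\subseteq F$.

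It follows that $E/F$ is torsion-free. Indeed, its torsion submodule is stable under $\nabla$, because $av=0$ implies $a^{2}\nabla v=0$. The annihilator of that submodule is then a nonzero ideal of $R$ stable under $\partial$, and the only such ideal is $R$. Since $R$ is a Dedekind domain, $F$ is a direct summand of $E$.

At the generic point of $\tx$ the map $X\to\CA$ is smooth. So $F$ has rank $p$, and $(\bigwedge^{p}F)\wedge\omega\neq0$. As $\bigwedge^{p}F$ is a $\nabla$-stable direct summand of rank one in $\bigwedge^{p}E$, it contains a nonzero element $v$ of $W$. Then $v\wedge\omega$ is nonzero and has at most $C$ zeros.

Let $b\in B_{0}(\CC)$ be any other point. Since $v\in\bigwedge^{p}F$, there are local sections $f_{1},\dots,f_{p}$ of $\CI_{X}$ with
$$
df_{1}\wedge\dots\wedge df_{p}\wedge\omega\neq0\quad\text{at }\tx(b).
$$
By the Jacobian criterion, near $\tx(b)$ the subscheme $f_{1}=\dots=f_{p}=0$ is smooth over $\CA$, hence smooth over $\CC$, and has codimension $p$. It contains $X$, which has the same codimension, so the two agree near $\tx(b)$. Hence $\tx(b)\notin\Sigma$.
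\end{proof}

\section{The height inequalities}\label{4}
We now combine the two estimates of \S\ref{3} by Noetherian induction, and then restore the multiplicities with Proposition \ref{buium}.

\subsection{Counting intersections and tangencies}\label{4.1}
\begin{proof}[Proof of Proposition \ref{count}]
Let $\CY$ and $\CD$ be the closures of $Y$ and $D$ in the smooth variety $\CA$. Then $\CY$ has codimension at least $2$, and $\CD$ is a reduced Cartier divisor. Let $\CI$ be the ideal of the subscheme $\pi^{-1}\CD$, let $V(\CI')$ be the zero set of $\CI'$, and put
$$
\CT=\pi^{-1}\CY\cup V(\CI').
$$
By \eqref{drop}, a point $b\in B_{0}(\CC)$ is counted by $\nu(x)$ exactly when $\tx(b)\in\CT$. So $\nu\leq\nu_{\CT}+O(1)$. Fix $\varepsilon>0$. We prove the following for every closed subset $X\subseteq\CG$; the case $X=\CG$ is the proposition.
\begin{quote}
$(*_{X})$\quad There is a proper closed subset $Z\subset A$ such that $\nu_{\CT}(x)\leq\varepsilon h(x)+O(1)$ for all $x\in A(K)\setminus Z$ with $\tx\subseteq X$.
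\end{quote}
This is trivial for empty $X$. By Noetherian induction, assume it for all proper closed subsets of $X$. Then we may suppose that $X$ is irreducible and is the closure of the union of the curves $\tx$ which it contains. In particular $X$ is invariant, by \ref{I1}. We may also suppose that $\pi(X)$ is dense in $\CA$, for otherwise the generic fibre of its closure serves as $Z$. By generic smoothness, the set $\Sigma$ of Proposition \ref{critical} is then a proper subset of $X$. So is $\CT\cap X$, because $\pi(\CT)\subseteq\CY\cup\CD$.

We claim that every irreducible component $T$ of $\CT\cap X$ which has codimension $1$ in $X$ and is not contained in $\Sigma$ is invariant. The map $X\setminus\Sigma\to\CA$ is smooth. Hence in $X\setminus\Sigma$ the inverse image of $\CY$ has codimension at least $2$, and the inverse image of $\CD$ is a reduced divisor. The first fact gives $T\subseteq V(\CI')$. The second shows that $\CI_{T}=\CI_{X}+\CI$ at the generic point of $T$. At that point we therefore have
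$$
\xi\CI_{T}\subseteq\CI_{X}+\CI'\subseteq\CI_{T}.
$$
A regular function which vanishes at the generic point of $T$ vanishes on $T$, so the claim follows.

Thus $\CT\cap X\subseteq\Sigma\cup T_{1}\cup T_{2}$, where $T_{1}$ is a proper invariant closed subset of $X$ and $T_{2}$ is closed of codimension at least $2$ in $X$. Let $X_{1}$ be given by Proposition \ref{auxiliary} for $T_{2}$, and put $X_{2}=\Sigma\cup T_{1}\cup X_{1}$. This is a proper closed subset of $X$. If $\tx\subseteq X$ and $\tx\nsubseteq X_{2}$, then Proposition \ref{critical}, property \ref{I2} and Proposition \ref{auxiliary} give, in turn,
$$
\nu_{\Sigma}(x)=O(1),\qquad\nu_{T_{1}}(x)=0,\qquad\nu_{T_{2}}(x)\leq\varepsilon h(x).
$$
So the required inequality holds for these $x$. The remaining $x$ are covered by $(*_{X_{2}})$.
\end{proof}

\subsection{Proof of the main theorems}\label{4.2}
\begin{proof}[Proof of Theorem \ref{gcd}]
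Define $\nu$ using $Y$ and the empty divisor. Proposition \ref{buium} gives $h_{Y}\leq M\nu$ outside $Y$. Now apply Proposition \ref{count} with $\varepsilon/M$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cosets}]
Choose a finite extension $K'/K$ with $\Gamma\subseteq A(K')$. Passing to $K'$ multiplies both heights by $[K':K]$, up to bounded functions. So Theorem \ref{gcd} over $K'$ bounds $h_{Y}-\varepsilon h_{L}$ from above on $\Gamma\setminus Z$, for a proper closed subset $Z$ of $A_{\ol{K}}$. By the Mordell--Lang theorem \cite{Fal}, the set $\Gamma\cap Z$ is covered by finitely many translates of abelian subvarieties, each translate contained in $Z$. These abelian subvarieties are proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abc}]
We may assume that $D\neq0$. Suppose first that $D$ is ample, and take $L=\CO_{A}(D)$, so that $h=h_{D}+O(1)$. Define $\nu$ using $D$ and $Y=\emptyset$. A point $b$ contributes to $h_{D}(x)-N^{(1)}_{D,S}(x)$ only if $b\in S$ or $\lambda_{D,b}(x)\geq2$. By Proposition \ref{buium}, it contributes at most $M$. Hence
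$$
h_{D}(x)-N^{(1)}_{D,S}(x)\leq M(\nu(x)+\#S)\qquad\text{for }x\in A(K)\setminus D,
$$
and Proposition \ref{count} with $\varepsilon/M$ in place of $\varepsilon$ gives the theorem.

The general case follows by the usual reduction. Let $H$ be the identity component of the stabilizer of $D$ under translation, and let $\rho\colon A\to A/H$ be the quotient map. Since $\rho$ is smooth, $D=\rho^{*}D_{1}$ for the reduced divisor $D_{1}=\rho(D)$. The stabilizer of $D_{1}$ is finite, and an effective divisor with finite stabilizer is ample \cite[\S6, Application 1]{Mum}. By functoriality of local heights,
$$
h_{D}=h_{D_{1}}\circ\rho+O(1),\qquad N^{(1)}_{D,S}=N^{(1)}_{D_{1},S}\circ\rho+O(1).
$$
Apply the ample case to $(A/H,D_{1})$, and take for $Z$ the inverse image of its exceptional set.
\end{proof}

\end{document}
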